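\documentclass[prd,preprint]{revtex4}
\usepackage{amsmath,bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\K}{{\cal K}}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}

\begin{document}
\title{The Boundary Surface Term In The Proton Spin Sum Rule: Exact Formula In Periodic Space And All-Order Evaluation From Pion-Nucleon Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A boundary surface term $J_S$ has been proposed as an additional contribution to the proton spin. No such term survives in infinite volume. In this paper we show that a non-zero term is present when space is periodic, as it is in lattice QCD, and we calculate it. We take two directions of period $L$ and one infinite direction, which is needed for the forward limit. We derive an exact formula that expresses $J_S=\frac12-S_q-L_q-J_g$ through the flux of the boost current across the boundary of the periodic cell. We then evaluate $J_S$ to all orders in a general effective theory of pions and nucleons. At the physical masses it is fixed by the pion-nucleon coupling and the forward amplitude $B^+$, up to terms of order $e^{-1.9\,m_\pi L}$. It is positive at large $L$, it is about $3\times10^{-3}$ at $m_\pi L=4$, and its two leading exponential orders are cancelled by an isospin twist of $2\pi/3$.
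\end{abstract}
\maketitle

\section{Introduction}

The European Muon Collaboration found that the spins of the quarks supply only a small part of the spin of the proton \cite{emc}. The gluons and the orbital motion must therefore be included, either in the light-cone form of Jaffe and Manohar \cite{jm} or in the gauge invariant form of Ji \cite{ji},
\be
\frac12=S_q+L_q+J_g .
\label{ji}
\ee
Here $S_q$ and $L_q$ are the spin and the orbital angular momentum of the quarks and antiquarks, and $J_g$ is the total angular momentum of the gluons.

Surface integrals are dropped on the way from the local conservation law to eq.~(\ref{ji}). Lowdon \cite{lowdon} gave a criterion for such integrals to vanish as operators, and questioned some of those used in spin decompositions. Nayak \cite{nayak0,nayak} argued that confinement produces a non-zero flux of angular momentum and replaced eq.~(\ref{ji}) by
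\be
\frac12=S_q+L_q+J_g+J_S .
\label{sum}
\ee
In \cite{nayak} the surface term $J_S$ was written as a ratio of lattice correlation functions, but it was not evaluated. In infinite volume this proposal fails. Eq.~(\ref{ji}) follows from Poincar\'e invariance \cite{blt,lcb}, and Wakamatsu \cite{waka} has shown that the forward matrix elements of surface terms vanish.

A lattice calculation, however, is done in a periodic space. Rotations are not a symmetry there, and these arguments do not apply. The size of $J_S$ is then a real question for lattice studies of the spin decomposition \cite{gjj,deka,etmc}, which use eq.~(\ref{ji}) as a check or as a normalization.

The closest earlier results concern other quantities. L\"uscher \cite{luscher} expressed the finite volume shift of a mass, to all orders, through a forward scattering amplitude. The nucleon mass was treated in \cite{koma,cfl}, and Hansen and Patella \cite{hp} extended the method to the hadronic vacuum polarization. The volume dependence of the nucleon magnetic moments \cite{beane} and of the forward twist-two matrix elements \cite{dl} has been calculated at one loop in chiral perturbation theory. When Euclidean time is periodic, a fermion in QED acquires an anomalous gravitomagnetic moment at one loop \cite{bk}. To our knowledge no formula has been given for the violation of eq.~(\ref{ji}) in a periodic space.

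In this paper we find such a formula. Let $y$ and $z$ have period $L$ and let $x$ be infinite. We first prove the non-perturbative relation (\ref{exact}), which gives $J_S$ in terms of an operator located on the boundary of the periodic cell. It takes the place of the lattice formula of \cite{nayak}. Our main result is its value,
\be
J_S=\frac{3}{2M}\,L\frac{d}{dL}\Big[\Phi(L)+\Phi(\sqrt2\,L)\Big]+O(e^{-\bar mL}),
\label{main}
\ee
where
\be
\Phi(\ell)=\frac{1}{4\pi\ell}\left[-\frac{g^2m^2}{2M^2}\,e^{-\mu\ell}+\int_{-\infty}^{\infty}\frac{dw}{2\pi}\,e^{-\ell\sqrt{m^2+w^2}}\;iw\,B^+(iw)\right].
\label{phi}
\ee
In these equations $M$ and $m$ are the nucleon and pion masses, $g$ is the pion-nucleon coupling, and $B^+(\nu)$ is the isospin-even invariant amplitude of forward pion-nucleon scattering at pion energy $\nu$. The exponents are
\be
\mu=m\sqrt{1-\frac{m^2}{4M^2}},\qquad \bar m<\sqrt{2+\sqrt3}\;\,m\sqrt{1-\frac{m^2}{M^2}},
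\label{exps}
\ee
where any $\bar m$ below the bound is allowed. At the physical masses the bound is $1.91\,m$.

Eq.~(\ref{main}) contains no matrix element of the energy-momentum tensor and no parameter of an effective Lagrangian. It is derived in the same sense as L\"uscher's mass formula, that is, order by order in a general effective theory, under the assumptions listed in section III. It refers to zero momentum transfer. It does not describe a cubic box at momentum transfer $2\pi/L$.

Section II derives the exact formula for $J_S$. Section III converts $J_S$ into a shift of the proton pole, and section IV identifies the graphs that contribute at large $L$. In section V we derive eq.~(\ref{main}). Section VI gives the sign and size of $J_S$ and its dependence on the boundary conditions. Section VII checks the result by an independent one-loop calculation, and we conclude in section VIII.

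\section{Non-perturbative formula of the boundary surface term in periodic space}

We first recall why confinement alone gives no surface term. The flux considered in \cite{nayak} is the integral of $\epsilon^{kjl}\partial_n[x^j\Theta^{nl}+s^{njl}]$. Here $\Theta$ and $s$ are local operators without explicit dependence on position, and the antisymmetric part of $\Theta$ is a total derivative. In a momentum eigenstate the expectation values of such operators are constant. The integrand therefore has the expectation value $\epsilon^{kjl}\langle\Theta^{jl}\rangle=0$, and $dJ_S/dt=0$. A surface term can appear in the value of the sum rule, but not in its time dependence.

Now let $y$ and $z$ have period $L$. We keep $x$ infinite because angular momentum is a derivative with respect to the momentum transfer, which must be continuous \cite{wilcox}. Let $|q\rangle$ be the proton with momentum $(q,0,0)$ and spin up along $z$, with $\langle q'|q\rangle=2\pi\delta(q'-q)$. Let $T^{\mu\nu}$ be the symmetric gauge invariant energy-momentum tensor of QCD. The proton has no momentum along $y$, so for small $q$ and $q'$
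\be
\langle q'|\int dy\,dz\;T^{0y}(x=0,y,z)\,|q\rangle=\frac i2\,(q'-q)\,J+\ldots
\label{defJ}
\ee
This defines $J$, the angular momentum form factor at zero momentum transfer. It is the expectation value of $2\int d^3r\,x\,T^{0y}$ in a proton at rest.

The momentum density is $\psi^\dagger(-iD_y)\psi+\frac14[\vec\nabla\times\psi^\dagger\vec\Sigma\psi]_y+(\vec E^c\times\vec B^c)_y$, with the Hermitian part understood. Hence $J=S_q+L_q+J_g$, where
\bea
&&S_q=\Big\langle\int d^3r\;\tfrac12\psi^\dagger\Sigma_z\psi\Big\rangle,\qquad
L_q=2\Big\langle\int d^3r\;x\,\psi^\dagger(-iD_y)\psi\Big\rangle,\nonumber\\
&&J_g=2\Big\langle\int d^3r\;x\,(\vec E^c\times\vec B^c)_y\Big\rangle .
\eea
For $L=\infty$ the terms $xT^{0y}$ and $-yT^{0x}$ contribute equally, and these are the quantities in eq.~(\ref{ji}). At finite $L$ the last term of eq.~(\ref{sum}) is
\be
J_S=\frac12-J .
\label{defJS}
\ee
We now show that it is a boundary term.

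We use Euclidean coordinates $r=(\tau,x,y,z)$ and Hermitian Dirac matrices, with $\gamma_x\gamma_y=i\Sigma_z$. A change $h_{\mu\nu}$ of the metric inserts $\frac12\int h_{\mu\nu}T_{\mu\nu}$ into correlation functions. With this sign $T_{\tau y}=iT^{0y}$. For a local proton operator ${\cal O}_p$ and a periodic vector field $\xi$, the Ward identity is
\be
\int d^4r'\,\partial_\mu\xi_\nu(r')\,\langle T_{\mu\nu}(r')\,{\cal O}_p(r)\bar{\cal O}_p(0)\rangle
=\langle\delta_\xi{\cal O}_p(r)\,\bar{\cal O}_p(0)\rangle+\langle{\cal O}_p(r)\,\delta_\xi\bar{\cal O}_p(0)\rangle,
\label{ward}
\ee
where $\delta_\xi{\cal O}_p=(\xi\cdot\partial+\frac18\partial_\mu\xi_\nu[\gamma_\mu,\gamma_\nu]){\cal O}_p$. In the cell $|y|<L/2$ we choose
\be
(\xi_\tau,\xi_x,\xi_y,\xi_z)=(xy,\,-\tau y,\,\tau x,\,0),
\label{xi}
\ee
and we continue it periodically. Its growth in $\tau$ and $x$ is harmless, because the mass gap makes connected correlation functions decay exponentially. Including the jump of $\xi$ at the boundary, we have
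\be
\int d^4r'\,\partial_\mu\xi_\nu T_{\mu\nu}=2\int d^4r'\,x'\,T_{\tau y}-\hat W,\qquad
\hat W=L\int d\tau'dx'dz'\,\big[x'T_{\tau y}-\tau'T_{xy}\big]_{y'=L/2}.
\label{W}
\ee
The operator $\hat W$ is $L$ times the flux through the boundary of the current that generates boosts along $x$.

Place the sink on the plane $y=0$, so that ${\cal O}(\tau)=\int dx\,dz\,{\cal O}_p(\tau,x,0,z)$. With $\Pi=\frac14(1+\gamma_\tau)(1+\Sigma_z)$ define
\be
C_2(\tau)={\rm tr}\,\Pi\,\langle{\cal O}(\tau)\bar{\cal O}_p(0)\rangle,\qquad
C_3(\tau)={\rm tr}\,\Pi\,\langle{\cal O}(\tau)\,\hat W\,\bar{\cal O}_p(0)\rangle .
\ee
We divide eq.~(\ref{ward}) by $C_2$ and collect the terms that grow with $\tau$.

At the source $\xi$ and its first derivatives vanish. At the sink $\delta_\xi=\tau x\,\partial_y+\frac12\tau\gamma_x\gamma_y$. The derivative $\partial_y$ removes all states with $p_y=0$, so its contribution is exponentially small compared with $C_2$. The spin term gives $i\tau/2$.

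For the volume term of eq.~(\ref{W}) we insert complete sets of states. Only the proton at rest on both sides of the operator gives growth with $\tau$. The factor $x'$ is a derivative with respect to the momentum transfer. It must act on the matrix element (\ref{defJ}), since that matrix element vanishes in the forward direction. The result is $i\tau J+O(1)$.

Thus $i\tau J-C_3/C_2=i\tau/2+O(1)$, and we find
\be
J_S=\lim_{\tau\to\infty}\frac{i}{\tau}\,\frac{C_3(\tau)}{C_2(\tau)} .
\label{exact}
\ee
This holds without any expansion in the coupling or in the volume. The operator $\hat W$ stays at least a distance $L/2$ from the source and the sink, so $C_3$ has no contact terms. On the lattice eq.~(\ref{exact}) applies in the continuum limit, with the renormalized $T_{\mu\nu}$.

\section{Boundary surface term as a shift of the proton pole}

To evaluate $J_S$ we adopt the framework of \cite{luscher,koma,hp}. We assume that QCD at long distances is described by a local theory of pions and nucleons with arbitrary vertices. The theory is invariant under Lorentz transformations, parity and isospin, and it couples covariantly to the metric. The fields are renormalized on shell, and $m<M/2$. The full propagators $G$ and $S$ of the pion and the nucleon have no singularity other than their poles below the thresholds $2m$ and $M+m$. The ultraviolet regulator preserves the symmetries and adds no singularity at these scales. All estimates below hold at each order of perturbation theory.

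Consider the background frame
\be
e^\tau=d\tau,\qquad e^x=dx,\qquad e^y=dy+\lambda x\,d\tau,\qquad e^z=dz .
\label{frame}
\ee
At first order in $\lambda$ it inserts $\lambda\int xT_{\tau y}$, and so it multiplies $C_2$ by $1+\lambda[i\tau J/2+O(1)]$. A different choice of frame only rotates the spinor index of the sink, by an angle proportional to $x$, and changes the $O(1)$ term.

The frame (\ref{frame}) is invariant under $x\to x+a$, $y\to y-\lambda a\tau$. On fields independent of $y$ and $z$ this is an ordinary translation. The proton therefore still has a well defined pole at $P=(P_\tau,\vec 0)$, and $C_2\sim e^{iP_\tau\tau}$. Comparing the two expressions, the pole moves by
\be
\delta P_\tau=\frac\lambda2\,J .
\label{shift}
\ee

At first order the background is flat. With $\xi$ given by the polynomial (\ref{xi}) on the whole covering space, the flat coordinates are $X=r+\frac\lambda2\xi$. Indeed $e^A=(\delta_{AB}+\Omega_{AB})dX^B$ with the antisymmetric matrix
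\be
\Omega_{xy}=\frac{\lambda\tau}{2},\qquad\Omega_{y\tau}=\frac{\lambda x}{2},\qquad\Omega_{\tau x}=-\frac{\lambda y}{2}.
\ee
In these coordinates all vertices and all infinite volume propagators have their usual form. The parameter $\lambda$ appears in only two places.

The first place is the external wave function. A spinor in the frame (\ref{frame}) equals $1+\frac14\Omega_{AB}\gamma_A\gamma_B$ times the spinor in the flat frame. The plane wave $e^{iP_\tau\tau}u$ therefore becomes
\be
\Big[1-\frac\lambda4\big(X_\tau\gamma_x\gamma_y+X_x\gamma_y\gamma_\tau-X_y\gamma_\tau\gamma_x+2iP_\tau X_xX_y\big)\Big]e^{iP_\tau X_\tau}u .
\label{wave}
\ee

The second place is the periodicity. For $\ell=(0,0,n_yL,n_zL)$ the identification $r\sim r+\ell$ becomes
\be
X\sim X+\ell+\omega X,\qquad(\omega X)_\tau=\frac{\lambda\ell_y}{2}X_x,\qquad(\omega X)_x=-\frac{\lambda\ell_y}{2}X_\tau .
\label{ident}
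\ee
A translation along $y$ is now accompanied by a rotation in the $(\tau,x)$ plane. This is the twisted flat space known from the Kaluza-Klein description of a uniform field \cite{dggh}. Each propagator in the periodic space is the sum of infinite volume propagators over the images (\ref{ident}).

Let $\K$ be the inverse nucleon propagator. Because of translation invariance, its change $\delta\K(P)$ can be found by acting on the wave (\ref{wave}) and evaluating the result at $X=0$. At that point the two frames coincide.

\section{Expansion in winding numbers}

The pion tadpole vanishes by the reflection $z\to-z$, so $\K$ is a sum of one-particle irreducible graphs. In each graph the image sums assign a winding vector $n_e\in{\bf Z}^2$ to every line $e$. Moving a vertex by a period changes the $n_e$ on the adjacent lines. We call assignments related by such moves equivalent. Each equivalence class contributes the infinite volume integral with the extra factor $\exp(iL\sum_en_e\cdot k_e)$, where $k_e$ are the line momenta \cite{luscher}. The terms of order $\lambda$ add only polynomials in the coordinates. In momentum space these raise the powers of the denominators, and they do not affect the exponents found below.

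We bound each class by giving the line momenta imaginary parts $\kappa_e$ that are conserved at the vertices. This is the method of \cite{luscher,koma}. The constant $\sqrt{2+\sqrt3}$ appeared, for a theory of pions alone, in \cite{hp}. We give the argument in full because we need it with a nucleon on shell.

If $|\kappa_e|$ is smaller than the mass of the line $e$ for all $e$, no denominator vanishes. The integral is then analytic in the external momenta, and it is bounded by $\exp(-L\sum_en_e\cdot\kappa_e)$ times powers of $L$ and $n_e$. We use the max-flow min-cut theorem \cite{ff}: a scalar flow with given sources and given bounds on the lines exists if, for every cut, the net source on one side does not exceed the sum of the bounds on the cut lines. We apply it separately to the time and space components of $\kappa_e$.

Put $b=m^2/M$ and $\beta=\sqrt{m^2-b^2}$. We allow
\be
|\kappa_\tau|\le b\ \ \mbox{on pion lines},\qquad|\kappa_\tau|\le M-b\ \ \mbox{on nucleon lines},\qquad|\vec\kappa|<\beta\ \ \mbox{on all lines}.
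\label{cap}
\ee
This is admissible because $b^2+\beta^2=m^2$ and $(M-b)^2+\beta^2=M^2-m^2$. Every cut contains at least two lines. A cut that separates the two external nucleons contains a nucleon line, so its bounds add up to at least $(M-b)+b$. Hence the flow ${\rm Im}\,P_\tau=M$ can always be routed through the graph. The spatial flow remains at our disposal. In the following cases the stated exponents can be approached arbitrarily closely.

(i) Let $N_y$ be the minimum of $\sum_e|n_e^y|$ over the class, and define $N_z$ in the same way. The duality theorem for network flows \cite{ff} gives a conserved flow with $|f_e|\le1$ and $\sum_ef_en_e^y=N_y$. The class is therefore of order $e^{-N_y\beta L}$, and likewise of order $e^{-N_z\beta L}$. The number of classes grows only as a power of $N_y$ and $N_z$. All classes with $N_y\ge2$ or $N_z\ge2$ together contribute $O(e^{-2\beta L})$.

(ii) In the other classes we can put $n^y$ on at most one line $e_1$ and $n^z$ on at most one line $e_2$. Call two lines in series if removing both disconnects the graph. If one component is absent, or if $e_1$ and $e_2$ coincide or are in series, the whole winding can be put on a single line.

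Otherwise there is a spanning tree that contains neither $e_1$ nor $e_2$. The two cycles that $e_1$ and $e_2$ form with the tree share at most one path. Send the flows $\beta\hat v_1$ and $\beta\hat v_2$ around them, where $\hat v_1$ and $\hat v_2$ are unit vectors at $15^\circ$ from the $y$ and $z$ axes. The tilts can be chosen so that $\hat v_1\cdot\hat v_2$ is $+\frac12$ or $-\frac12$. With the appropriate sign the shared path also carries a flow of size $\beta$. The exponent is $2\cos15^\circ\,\beta L=\sqrt{2+\sqrt3}\,\beta L$.

(iii) Suppose that the winding is on one line, and that the set $E$ of this line and all lines in series with it contains only nucleon lines. On $E$ replace eq.~(\ref{cap}) by $|\kappa_\tau|\le M-2b$ and $|\vec\kappa|<2\beta$. This is admissible because $(M-2b)^2+4\beta^2=M^2$.

The flow $M$ can still be routed. A cut with two nucleon lines allows at least $2(M-2b)\ge M$. A cut whose only nucleon line lies in $E$ contains at least two pion lines, since no pion line is in series with $E$. A spatial flow $2\beta$ can also be sent through the winding line. Indeed, every cut through that line contains either another line of $E$ or at least two other lines. The class is of order $e^{-2\beta L}$.

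It follows that, up to $O(e^{-\bar mL})$, the only non-trivial classes are those in which the winding can be put on a single pion line, with $n^2=1$ or $2$. Those with $n^2\ge4$ may be added freely, by (i).

In such a class the lines in series with the winding line form a ring, joined by irreducible subgraphs. If both external nucleons are attached to the same subgraph, the ring is a full pion propagator closed on the irreducible four-point vertex $\Gamma_4$. If they are attached to different subgraphs, baryon number conservation makes one arc a full nucleon propagator and the other a full pion propagator. The arcs end on two irreducible three-point vertices $\Gamma_3$. Summing both types, at $\lambda=0$,
\be
\K(p)=\K_\infty(p)-\sum_{\ell\ne0}\Sigma_\ell(p),\qquad
\Sigma_\ell(p)=\frac12\int\frac{d^4k}{(2\pi)^4}\,e^{ik\cdot\ell}\,G(k)\,F(p,k;p,k).
\label{sigma}
\ee
Here $F(p',k';p,k)$ is the amputated infinite volume amplitude for $N(p)\pi(k)\to N(p')\pi(k')$, traced over the pion isospin. It is the sum of $\Gamma_4$, the direct term $\Gamma_3S\Gamma_3$ and the crossed term. Products of two winding contributions are $O(e^{-2\beta L})$, and we drop them.

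\section{Boundary surface term from the pion-nucleon amplitude}

We now calculate the shift (\ref{shift}). In this section $\partial_\mu=\partial/\partial p_\mu$, and we write
\be
\lla f\rra=\sum_{\ell\ne0}\ell_y\int\frac{d^4k}{(2\pi)^4}\,e^{ik\cdot\ell}\,G(k)\,f(k).
\ee
The integrals are defined for real $P_\tau$ and continued to the pole along the contours given below.

By the reflection symmetries $\K(P)$ is a combination of $1$ and $\gamma_\tau$. At the pole the spinor with $\gamma_\tau u=\Sigma_zu=u$ and $\bar uu=1$ therefore obeys $\K u=\bar u\K=0$. The reflection $z\to-z$ is unbroken by $\lambda$ and keeps the two spin states from mixing. The shift follows from
\be
\delta P_\tau\,\bar u\,\partial_\tau\K\,u+\bar u\,(\delta\K_1+\delta\K_2)\,u=0,
\label{pole}
\ee
where $\delta\K_1$ comes from eq.~(\ref{wave}) and $\delta\K_2$ from eq.~(\ref{ident}).

When $\K$ acts on the wave (\ref{wave}) and the result is taken at $X=0$, each factor $X_\mu$ becomes $-i\partial_\mu$. Hence
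\be
\delta\K_1=\frac{i\lambda}{4}\Big[\partial_\tau\K\,\gamma_x\gamma_y+\partial_x\K\,\gamma_y\gamma_\tau-\partial_y\K\,\gamma_\tau\gamma_x+2P_\tau\,\partial_x\partial_y\K\Big].
\label{K1}
\ee
The winding pion line is $G(X_1+\ell+\omega X_1-X_2)$. Its Fourier mode $k$ is emitted with momentum $k$ and absorbed with momentum $k+\Delta$, where $\Delta=-\omega k$. Hence
\be
\delta\K_2=-\frac\lambda4\,\lla\Big(k_\tau\frac{\partial}{\partial\Delta_x}-k_x\frac{\partial}{\partial\Delta_\tau}\Big)F(P+\Delta,k;P,k+\Delta)\rra\Big|_{\Delta=0}.
\label{K2}
\ee
Both expressions contain off-shell quantities. We show that in their sum the nucleons are on shell.

The function $\Sigma_\ell(p)$ is covariant when $p$ and $\ell$ are rotated together. Rotations in the $(\tau,x)$ and $(\tau,y)$ planes give
\bea
2p_\tau\partial_x\K&=&[\gamma_x\gamma_\tau,\K]\qquad\qquad\qquad(p_x=0),\label{covx}\\
2p_\tau\partial_y\K&=&[\gamma_y\gamma_\tau,\K]-2N(p)\qquad(p_y=0),\label{covy}
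\eea
where
\be
N(p)=\sum_{\ell\ne0}\ell_y\frac{\partial\Sigma_\ell}{\partial\ell_\tau}=\frac i2\,\lla k_\tau F(p,k;p,k)\rra .
\ee
We differentiate eq.~(\ref{covy}) with respect to $p_x$ and insert it in eq.~(\ref{K1}):
\be
\delta\K_1=\frac{i\lambda}{4}\Big[\partial_\tau\K\,\gamma_x\gamma_y+\gamma_y\gamma_\tau\,\partial_x\K-\partial_y\K\,\gamma_\tau\gamma_x-2\partial_xN\Big].
\ee
From eqs.~(\ref{covx}), (\ref{covy}) and $\K u=\bar u\K=0$ we find
\be
\bar u\gamma_y\gamma_\tau\,\partial_x\K\,u=\frac{\bar u\gamma_y\K\gamma_xu}{2P_\tau},\qquad
\bar u\,\partial_y\K\,\gamma_\tau\gamma_xu=\frac{\bar u\gamma_y\K\gamma_xu+2\bar uN\gamma_xu}{2P_\tau}.
\ee
The terms with $\gamma_y\K\gamma_x$ cancel. In the terms that already contain a winding we may put $P_\tau=iM$. The on-shell spinors obey $\partial_xu=\gamma_xu/2P_\tau$ and $\partial_x\bar u=\bar u\gamma_x/2P_\tau$. Therefore
\be
\bar u\,\delta\K_1u=-\frac\lambda4\,\bar u\,\partial_\tau\K\,u-\frac{i\lambda}{2}\,\bar u\,\partial_x\big[N(p)u(p)\big].
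\label{K1b}
\ee
Without windings only the first term is present. Eqs.~(\ref{shift}) and (\ref{pole}) then give $J=\frac12$, which is eq.~(\ref{ji}).

Two further simplifications follow from parity and from the fact that integrands odd in $k_x$ drop out, since $\ell_x=0$.

First, the forward amplitude $\bar u(p)F(p,k;p,k)u(p)$ does not depend on the spin and is a function of $p\cdot k$ and $k^2$. Its derivative with respect to $p_x$ is odd in $k_x$. Thus $\partial_x(\bar uNu)=0$, and the last term of eq.~(\ref{K1b}) equals
\be
\frac{i\lambda}{2}(\partial_x\bar u)Nu=-\frac\lambda4\,\lla k_\tau(\partial_x\bar u)Fu\rra .
\ee
This is exactly the term needed to replace $\bar u(P)$ by $\bar u(P+\Delta)$ in the first part of eq.~(\ref{K2}).

Second, for purely temporal $\Delta$ the amplitude $\bar uFu$ contains only one spatial vector, $\vec k$. It is then independent of the spin and even in $\vec k$, and the second part of eq.~(\ref{K2}) vanishes.

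We insert these results in eq.~(\ref{pole}) and use $\bar u\,\partial_\tau\K\,u=i$, which holds up to winding terms. We obtain
\be
J_S=\frac i2\,\lla k_\tau\frac{\partial}{\partial\Delta_x}\big[\bar u(P+\Delta)F(P+\Delta,k;P,k+\Delta)u(P)\big]\rra\Big|_{\Delta=0}.
\label{JSflip}
\ee

By rotation invariance and parity, the bracket has the form $f-\frac{3i}{2M}\,\vec\sigma\cdot(\vec\Delta\times\vec k)\,B$ with scalar functions $f$ and $B$. The derivative of $f$ is odd in $k_x$. At $\Delta=0$ the function $B$ depends only on $k_\tau$ and $\vec k^2$.

For $k^2=-m^2$ we can identify $B$ by taking $\vec\Delta\perp\vec k$, which keeps all four particles on shell to first order. In the standard convention \cite{hoehler} the on-shell amplitude is $F=3[A^+-i\gamma\cdot(k+\Delta/2)B^+]$, with $\nu=-ik_\tau$. The spin dependent part of $(\partial_x\bar u)(-i\gamma\cdot k)u$ is $-ik_y/2M$. Hence $B=B^+(\nu)$ on the pion mass shell, and
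\be
J_S=\frac{3}{4M}\lla k_\tau k_yB\rra=\frac{3}{4M}\sum_{\ell\ne0}\ell_y\frac{\partial I}{\partial\ell_y},\qquad
I=\int\frac{d^4k}{(2\pi)^4}\,e^{ik\cdot\ell}\,G(k)\,\nu B .
\label{JSI}
\ee

It remains to put the pion on shell. From now on $\ell$ also denotes the length of the winding vector. The angular integration gives
\be
I=\int\frac{dk_\tau}{2\pi}\,\frac{1}{4\pi^2i\ell}\int_{-\infty}^\infty d\rho\,\rho\,e^{i\rho\ell}\,G\,\nu B,\qquad\vec k^2=\rho^2 .
\ee
The bounds (\ref{cap}) also give the domains of analyticity of the vertices. Every cut of $\Gamma_4$ or $\Gamma_3$ has at least two lines, so a spatial flow smaller than $2\beta$ can be routed between any two legs. Thus $\Gamma_4$ is analytic for real $k_\tau$ and $|{\rm Im}\,\rho|<2\beta$. A cut of $\Gamma_3$ that isolates the pion leg allows a time flow $2b$. In the direct term $\Gamma_3$ is therefore analytic for $-2b\le{\rm Im}\,k_\tau\le0$ and $|{\rm Im}\,\rho|<2\beta$.

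While $P_\tau$ is continued to $iM$, we keep $k_\tau$ real in the term $\Gamma_4$. We move it to ${\rm Im}\,k_\tau=-2b$ in the direct term and to $+2b$ in the crossed term. No pion pole is met, because $2b<m$. On these contours, and for $|{\rm Im}\,\rho|<2\beta$, the intermediate nucleon has an imaginary momentum smaller than $M$ and the pion has one smaller than $2m$. The only singularity in the upper half of this strip is the pion pole at $\rho=i\varepsilon$, where $\varepsilon=\sqrt{m^2+k_\tau^2}$.

Choose $\eta$ between $\max(\bar m,m)$ and $2\beta$. If ${\rm Re}\,\varepsilon<\eta$ we raise the $\rho$ contour to a height between $\eta$ and $2\beta$ and pick up the pole. Otherwise we raise it to a height between $\bar m$ and $\eta$. The raised contours contribute $O(e^{-\bar m\ell})$. The pole contributes $e^{-\varepsilon\ell}\nu B/4\pi\ell$ with the pion on shell.

We now return the $k_\tau$ contours to the real axis inside the region ${\rm Re}\,\varepsilon<\eta$. The connecting arcs contribute $O(e^{-\eta\ell})$. In this region the imaginary momentum of the intermediate nucleon is smaller than $\sqrt{M^2+4m^2}<M+m$. The only singularities met are therefore the nucleon poles,
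\be
B^+_{\rm pole}(\nu)=-\frac{g^2}{2M}\left[\frac{1}{\nu+\nu_B}+\frac{1}{\nu-\nu_B}\right],\qquad\nu_B=\frac{m^2}{2M}.
\label{born}
\ee
The direct term crosses $k_\tau=-i\nu_B$, where $\varepsilon=\mu$ and $\nu B^+$ has the residue $ig^2\nu_B/2M$ in $k_\tau$. This adds $-(g^2\nu_B/2M)\,e^{-\mu\ell}/4\pi\ell$ to $I$. The crossed term adds the same amount.

Finally, $B^+(iw)$ is polynomially bounded by the forward dispersion relation, so the integral can be extended to the whole real axis within the error. Since $\nu B^+$ is even, we have found
\be
I=\Phi(\ell)+O(e^{-\bar m\ell})
\ee
with $\Phi$ given by eq.~(\ref{phi}). The same steps apply to $\partial I/\partial\ell$. In eq.~(\ref{JSI}) the two vectors $n=(\pm1,0)$ give $2L\,d\Phi(L)/dL$, and the four vectors $n=(\pm1,\pm1)$ give $2L\,d\Phi(\sqrt2L)/dL$. This completes the derivation of eq.~(\ref{main}).

\section{Size of the surface term and its dependence on the boundary conditions}

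The input of eq.~(\ref{main}) is measurable. The forward dispersion relation \cite{hoehler} gives
\be
iwB^+(iw)=-\frac{g^2}{M}\,\frac{w^2}{w^2+\nu_B^2}-\frac{2w^2}{\pi}\int_m^\infty d\nu\,\frac{{\rm Im}\,B^+(\nu)}{\nu^2+w^2}.
\label{disp}
\ee
Since $\mu<m$, the first term of eq.~(\ref{phi}) dominates as $L\to\infty$:
\be
J_S=\frac{3g^2m^2}{16\pi M^3}\Big(\mu+\frac1L\Big)e^{-\mu L}+O(e^{-mL}).
\label{asym}
\ee
Hence $J_S$ is strictly positive at large $L$, and its decay rate is exactly $\mu$. The momentum sum rule is unaffected by the periodicity. In the language of form factors, the proton therefore has the anomalous gravitomagnetic moment $-2J_S$.

For practical volumes it is more useful to expand in $m/M$ at fixed $mL$. We keep the nucleon pole part of eq.~(\ref{disp}), since the rest enters two orders higher in the chiral expansion. We use
\bea
&&\int dw\,e^{-\ell\sqrt{m^2+w^2}}=2mK_1(m\ell),\nonumber\\
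&&\int\frac{dw}{2\pi}\,\frac{\nu_B^2\,e^{-\ell\sqrt{m^2+w^2}}}{w^2+\nu_B^2}=\frac{\nu_B}{2}e^{-m\ell}+O(\nu_B^2),
\eea
where $K_n$ are the modified Bessel functions. The result is
\be
J_S\simeq\frac{3g^2m^2}{8\pi^2M^2}\sum_{\zeta=mL,\ \sqrt2\,mL}\left[K_2(\zeta)+\frac{\pi m}{4M}\Big(1+\frac1\zeta\Big)e^{-\zeta}\right].
\label{chiral}
\ee
For $g^2/4\pi=13.7$ and $m/M=0.149$ the prefactor is $0.145$. At $mL=4$ the Bessel functions sum to $0.020$ and the second terms to $0.003$. This gives the estimate $J_S\approx3\times10^{-3}$, which is less than one percent of the proton spin.

The term can be removed by a choice of boundary conditions. Let the $u$ and $d$ quarks acquire the phases $e^{i\theta/3}$ and $e^{-2i\theta/3}$ around the $y$ direction. The proton and the $\pi^0$ stay periodic, and the $\pi^\pm$ acquire $e^{\pm i\theta}$. Each winding class is multiplied by a phase, so the bounds of section IV are unchanged. To the accuracy considered, $J_S$ is linear in the phases $e^{\pm in_y\theta}$ of the single pion line.

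The reflection $y\to-y$ reverses $\theta$, $T^{0y}$ and the spin, and the reflection $x\to-x$ shows that the first moment of $T^{0y}$ is odd in the spin. Hence $J_S$ is even in $\theta$, and each phase may be replaced by $\cos n_y\theta$. The isospin trace $3$ then becomes $1+2\cos n_y\theta$. All the terms kept in eq.~(\ref{main}) have $n_y=\pm1$, so
\be
J_S(\theta)=\frac{1+2\cos\theta}{3}\,J_S(0)+O(e^{-\bar mL}).
\label{twist}
\ee
A twist $\theta=2\pi/3$ in one direction restores eq.~(\ref{ji}) up to $O(e^{-\bar mL})$, and $\theta=\pi$ reverses the sign of $J_S$. The idea of cancelling leading finite volume effects by flavor twists is known from other observables \cite{cswy}. Eq.~(\ref{twist}) also shows that $J_S$ is controlled by the pions that cross the boundary. The twist removes it without altering confinement.

\section{Direct calculation at one loop}

We check the sign and normalization of eq.~(\ref{JSI}) without using the flat coordinates or the winding expansion. Take the interaction $ig\bar\psi\gamma_5\tau^a\pi^a\psi$, and put $p=P+k$, $D_N=p^2+M^2$ and $D_\pi=k^2+m^2$. The self-energy is $-3g^2$ times the sum-integral of $\gamma_5S(p)\gamma_5/D_\pi$, where now $S=(M-i\gamma\cdot p)/D_N$.

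In the frame (\ref{frame}) the Dirac operator is
\be
\gamma_\tau(\partial_\tau-\lambda x\partial_y)+\gamma_i\partial_i+M-\frac\lambda4\gamma_\tau\gamma_x\gamma_y ,
\ee
with derivatives taken in position space. A mode with momentum $p_y$ behaves as a charged particle in a uniform field in the $(\tau,x)$ plane. The gauge phases of the pion and nucleon propagators cancel in the loop. At first order the remaining part of the pion propagator is unchanged, and that of the nucleon changes by
\be
\delta S=i\lambda p_y\,\frac{(M-i\gamma_yp_y-i\gamma_zp_z)\gamma_\tau\gamma_x}{D_N^2}+\frac\lambda4\,S\gamma_\tau\gamma_x\gamma_yS .
\ee
Introduce the notation
\be
\{f\}=\frac{3g^2}{L^2}\sum_{k_y,k_z}\int\frac{dk_\tau dk_x}{(2\pi)^2}\,\frac{f}{D_N^2D_\pi}.
\ee
Using $M+ip_\tau=ik_\tau$, we find
\be
\bar u\,\delta\K\,u=-\frac{i\lambda}{4}\Big(1+\{3k_y^2+k_z^2-k_x^2-k_\tau^2\}\Big),\qquad
\bar u\,\partial_\tau\K\,u=i\Big(1+\{\vec k^2-k_\tau^2\}\Big).
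\ee
The ratio gives $\delta P_\tau$, and by eq.~(\ref{shift})
\be
J_S=\{k_x^2-k_y^2\}.
\label{oneloop}
\ee
This vanishes in infinite volume, as it must.

On the other hand, at tree level $B=g^2/D_N(k)-g^2/D_N(-k)$, and the two terms contribute equally to eq.~(\ref{JSI}). We integrate by parts to replace $\ell_yk_y$ by $i\,\partial_{k_y}k_y$, and we subtract the total derivative $i\,\partial_{k_x}k_x$. This gives
\be
J_S=-\frac{3ig^2}{M}\sum_{\ell\ne0}\int\frac{d^4k}{(2\pi)^4}\,e^{ik\cdot\ell}\,(k_y^2-k_x^2)\,k_\tau\left[\frac{1}{D_N^2D_\pi}+\frac{1}{D_ND_\pi^2}\right].
\ee
The integral of $\partial_{k_\tau}(D_ND_\pi)^{-1}$ vanishes, so $k_\tau$ times the bracket may be replaced by $-iM/D_N^2D_\pi$. Poisson summation then reproduces eq.~(\ref{oneloop}) exactly, for every value of $m/M$.

\section{Conclusions}

Confinement does not add a surface term to the proton spin in infinite volume, but periodicity does. For a space with two periodic directions we have identified this term exactly, in eq.~(\ref{exact}), with the flux of the boost current through the boundary of the cell. We have evaluated it to all orders in the effective theory of pions and nucleons. The result, eq.~(\ref{main}), determines its two leading exponential orders from pion-nucleon scattering alone. The term is positive at large $L$ and is too small at $m_\pi L=4$ to play a role in the proton spin crisis. In a lattice calculation of the forward limit it can be subtracted with eq.~(\ref{main}) or cancelled by the twist in eq.~(\ref{twist}). We have not determined how it is shared between quarks and gluons, nor its analogue at non-zero momentum transfer in a cubic box.

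\end{document}
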